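# A sharp local limit theorem for branching processes in varying environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local limit theorem for branching processes in varying environments under a Lindeberg condition, with no bounds on the products of the offspring means. In general the classical asymptotic formula must be multiplied by a slowly varying factor. When the mean products and the variances are bounded above and below, we give necessary and sufficient conditions for the classical formula, which Xia and Zhang proved under a logarithmic moment condition. Their moment condition can be replaced by stochastic domination by a square-integrable variable, and no weaker tail bound suffices.

## 1. Known results

Let $Y_1,Y_2,\dots$ be the offspring variables of the successive generations. Put
$$m_r=EY_r>0,\quad \sigma_r^2=\operatorname{Var}Y_r<\infty,\quad \gamma_r=EY_r(Y_r-1),\quad \beta_r=\gamma_r/m_r,\quad \mu_n=m_1\cdots m_n .$$
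Let $Z_{i,n}$ be the number of time-$n$ descendants of one individual at time $i$. Put $M_{i,n}=\mu_n/\mu_i$ and $a_{i,n}=\frac12\sum_{r=i+1}^n\beta_rM_{r,n}$. We study the statements
$$\sup_{k\ge1}P(Z_{i,n}=k)\le C(n-i+1)^{-2}\qquad(0\le i<n),\tag{1}$$
$$P(Z_{i,n}=k)\sim\frac{M_{i,n}}{a_{i,n}^2}\,e^{-k/a_{i,n}}\qquad(k\to\infty,\ k=O(n-i),\ \text{uniformly in }i).\tag{2}$$

For a constant, critical, aperiodic environment, Kesten, Ney and Spitzer [KNS] proved (2) when $EY^2\log^+Y<\infty$. Nagaev and Vakhtel [NV] proved (1) and (2) under finite variance alone.

For varying environments, the best result I know is due to Xia and Zhang [XZ]. They prove (1) and (2) under three conditions:

- **(B)** $0<\inf\mu_n\le\sup\mu_n<\infty$.
- **(C)** $\int_0^\infty V(y)(1+y)^{-1}dy<\infty$, where $V(y)=\sup_rE[Y_r^2;Y_r>y]$.
- **(D)** Every weak limit point of $(Y_r)$ has positive variance, and the positive points of its support have gcd 1.

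In a constant environment (C) is the logarithmic condition of [KNS], so their theorem does not contain that of [NV].

Convergence in distribution is known much more widely. Kersting [K] calls the process *critical* if $\sum_r\beta_r/\mu_r=\infty$ and $a_{0,n}\to\infty$. He proves Yaglom's exponential limit law for critical processes under a relative uniform integrability condition. Rates of convergence are given in [CJP], and nearly critical triangular arrays are treated under a Lindeberg-type condition in [BFS]. These results do not give local probabilities. For constant environments with immigration, see the local limit theorems in [SW, STW]; a slowly varying factor also occurs in [SW].

## 2. Results

### 2.1 The general theorem

An *environment* is a finite sequence $(Y_1,\dots,Y_n)$ of offspring laws, with generating functions $f_r$. For $0\le j\le n$ put
$$F_j=f_{j+1}\circ\dots\circ f_n,\quad Q_j=1-F_j(0),\quad M_j=M_{j,n},\quad M_j^*=\max_{j\le r\le n}M_r\ge1,\quad a_j=a_{j,n}.$$
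We omit the index $j=0$, and write $Z=Z_{0,n}$ and $p(k)=P(Z=k)$.

A *class* is a set of environments that is closed under deleting the first law. The main example is the *interval class* $\{(Y_{i+1},\dots,Y_n):0\le i\le n\}$ of an infinite sequence. **All constants and limits are uniform over the class.** We consider four conditions on a class.

- **(S)** There is $B\ge1$ such that always $\beta_r\le B$.
- **(L)** For every $\varepsilon>0$ there is $N\ge1$ such that, whenever $a\ge N$,
$$\sum_{r=1}^n\frac{M_r}{m_r}E\big[Y_r(Y_r-1);\,Y_rM_r>\varepsilon a+NM^*\big]\le\varepsilon a .$$
- **(N)** $M\le C(1+\operatorname{Var}Z/M)$.
- **(P)** For each integer $d\ge2$, $\liminf P(d\nmid Z\mid Z>0)>0$ as $a/M^*\to\infty$.

Condition (N) excludes long stretches of deterministic growth. If $M$ is bounded over the class, then (N) is automatic and (L) is a Lindeberg condition of the usual form.

For real $x\ge1$ define
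$$u_r=u_r(x)=\frac{M_r}{x+a_r},\qquad \delta(x)=\max_{0\le r\le n}u_r,\qquad \Lambda(x)=\frac{M\,F'(1-1/x)}{x^2\,(1-F(1-1/x))^2},$$
$$\Delta(x)=\sum_{r=1}^n\frac1{m_r}E\big[Y_r\min(1,Y_ru_r)^2;\,Y_r\ge3\big],\qquad \Gamma(x)=\sum_{r=1}^n\beta_r^2u_r^2 .$$
Note that $1/x\le\delta(x)\le M^*/x$.

**Theorem 1.** *Assume (S), (L) and (N).*

*(a) Condition (P) holds if and only if*
$$p(k)=\frac{M}{a^2}\,\Lambda(k)\,\big(e^{-k/a}+o(1)\big)\qquad\text{as }\delta(k)\to0\text{ and }a/M^*\to\infty.\tag{3}$$
*In that case, as $a/M^*\to\infty$, we also have $Q\sim M/a$ and*
$$\sum_{k\ge1}\big|P(Z=k\mid Z>0)-a^{-1}e^{-k/a}\big|\to0 .$$

*(b) As $\delta(x)\to0$, $\log\Lambda(x)=o(1+\log(1+a/x))$. For sufficiently small $\delta(x)$,*
$$\tfrac1{100}\Delta(x)-C\Gamma(x)\le\log\Lambda(x)\le2\Delta(x)+C\Gamma(x),\qquad \Gamma(x)\le CM^*/x.\tag{4}$$

*(c) For all $k\ge1$,*
$$p(k)\le C\Big(1+\frac{M^*}{k}\Big)\frac{M}{(1+a)(k+a)}\,e^{2\Delta(k+M^*)} .$$

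Thus the factor $\Lambda(k)$ in (3) tends to 1 when $k\asymp a$. More generally, when $k/M^*\to\infty$, it tends to 1 if and only if $\Delta(k)\to0$.

The requirement $\delta(k)\to0$ cannot in general be replaced by $k\to\infty$. For example, if the last $l$ laws are uniform on $\{2,3\}$, then $p(k)=0$ for $1\le k<2^l$.

### 2.2 Conditions on the individual laws

For an infinite sequence $(Y_r)$ put, with $0/0=0$,
$$\eta(y)=\sup_r\frac{E[Y_r(Y_r-1);Y_r>y]}{\sigma_r^2+\gamma_r},\qquad T(y)=\sup_r\frac{P(Y_r\ge y)}{\sigma_r^2+\gamma_r}.$$

**Theorem 2.** *Assume*

- **(G)** $\liminf_{r\to\infty}P(d\nmid Y_r\mid Y_r>0)>0$ *for each* $d\ge2$.

*(i) If $\eta(y)\to0$ as $y\to\infty$, then the interval class satisfies (S), (L), (N) and (P). If the process is also critical, then $a/M^*\to\infty$ along $(Y_1,\dots,Y_n)$ as $n\to\infty$.*

*(ii) Suppose that one of the following holds:*

- **(E1)** $\int_1^\infty\eta(y)\,dy/y<\infty$;
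- **(E2)** $\sup_{i\le n}\mu_n/\mu_i<\infty$ *and* $\sum_{y\ge3}yT(y)<\infty$.

*Then, uniformly over the interval class,*
$$p(k)=\frac M{a^2}\big(e^{-k/a}+o(1)\big)\ \text{ as }\ \frac{\min(k,a)}{M^*}\to\infty,\qquad p(k)\le C\Big(1+\frac{M^*}k\Big)\frac{M}{(1+a)(k+a)}\ \ (k\ge1).\tag{5}$$

This extends [XZ] in three directions.

1. *Condition (B) is removed.* By compactness, (C) and (D) give (G) and $\liminf\sigma_r^2>0$. Hence $\eta\le CV$, and (E1) holds. So (5) follows from (C) and (D) alone. Under (B), $M^*$ is bounded and $1+a\asymp1+n-i$, so (5) contains (1) and (2).

2. *The logarithmic moment is removed.* Under (B) and (D), condition (E2) holds as soon as all $Y_r$ are stochastically dominated by one square-integrable variable. This is strictly weaker than (C), and it includes the aperiodic theorem of [NV].

3. *The variances may tend to zero.* When the means $m_r$ are bounded, Kersting's uniform integrability condition implies $\eta(y)\to0$. So for bounded means, under (G), his Yaglom theorem holds locally and in total variation.

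As an example, take Poisson laws with $\mu_n=(n+1)^\alpha$, $\alpha<1$, starting at time $0$. Then $1+a_r\asymp1+n-r$, so $\sum_{r\ge0}u_r(k)^2\to0$ as $k,n\to\infty$. This sum dominates $\delta(k)^2$, $\Delta(k)$ and $\Gamma(k)$ up to constants. By (3) and (4), the classical formula holds for all $k\to\infty$ with $k=O(n)$.

### 2.3 Necessary and sufficient conditions

**Theorem 3.** *Assume (B), $\sup_r\sigma_r^2<\infty$ and $\liminf_r\sigma_r^2>0$. Put*
$$R(k)=\sup_n\sum_{r=1}^nE\,\frac{Y_r^3}{(Y_r+k+n-r)^2}.$$
*Then (2) holds if and only if all of the following hold:*

- **(L′)** $\sup_i h^{-1}\sum_{r=i+1}^{i+h}E[Y_r^2;Y_r>\varepsilon h]\to0$ *as $h\to\infty$, for each $\varepsilon>0$;*
- **(P′)** $\liminf_{h\to\infty}\inf_iP(d\nmid Z_{i,i+h}\mid Z_{i,i+h}>0)>0$ *for each $d\ge2$;*
- **(R)** $R(k)\to0$ *as* $k\to\infty$.

*Conditions (L′) and (P′) together are necessary and sufficient for (2) in the range $k\asymp n-i$. Under (L′), the bound (1) holds if and only if $R(1)<\infty$.*

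The last theorem shows that square-integrable domination is the optimal tail condition. In particular, the theorem of [NV] does not extend to uniformly square-integrable environments.

**Theorem 4.** *Let $T_0(y)>0$, $y\ge3$, be nonincreasing with $\sum_y yT_0(y)=\infty$. There is a sequence $(Y_r)$ such that:*

- *$EY_r=1$, and $P(Y_r\ge y)\le T_0(y)$ for all $r$ and all $y\ge3$;*
- *$Y_r$ converges to the binomial$(2,\frac12)$ law, and the second moments converge too;*
- *$n_j^2\,P(Z_{0,n_j}=k_j)\to\infty$ for some $n_j,k_j\to\infty$ with $k_j=o(n_j)$.*

*Thus (B) and (D) hold, while (1) and (2) both fail.*

For $T_0(y)=1/(y^2\log y)$, the sequence we construct even has $\sup_rEY_r^2\log^+Y_r<\infty$.

**Method.** We apply Fourier inversion to $F'$, which is also estimated on the circle in [NV], after an exponential tilt as in [FW]. The reciprocal identity (11) and the function $\tau$ below appear in [K], and the gcd argument in Section 7 follows [XZ]. Matching each frequency to a generation is an idea from the supercritical theory [DS].

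The main new tool is Lemma 9. It bounds $|F'|$ on the whole disc by values of $F'$ on the real axis, with no aperiodicity assumption. The proofs use none of the cited theorems.

## 3. Preliminaries

We assume (S) in Sections 3–6. Any statement about the class may be applied to a terminal segment $(Y_{j+1},\dots,Y_n)$. We mark this by the index $j$.

The chain rule gives $F_j'(1)=M_j$ and $F_j''(1)=2a_jM_j$. Hence
$$v_j:=\frac{\operatorname{Var}Z_{j,n}}{M_j}=1+2a_j-M_j=\sum_{r>j}\frac{M_r\sigma_r^2}{m_r}\ge0,\tag{6}$$
where the last equality follows by comparing increments. In particular $M_j^*\le1+2a_j$.

Write $x_r=x+a_r$ for $x\ge1$. Since $a_{r-1}-a_r=\beta_rM_r/2$,
$$x_r\le x_{r-1}\le(1+B)x_r.\tag{7}$$
Taking $x=1$, we see that *for $1\le y\le1+a$ there is $j$ with $y/(1+B)\le1+a_j\le y$.* We call such a $j$ an *index of scale $y$*.

By convexity, for $0\le u\le1$,
$$F_j(1-u)\ge1-M_ju,\qquad F_j'(1-u)\ge M_j(1-2a_ju).\tag{8}$$

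Put $w_r=(\sigma_r^2+\gamma_r)/m_r\ge\beta_r$. For $y\ge x$, the set $\{r\ge1:x_r\le y\}$ has the form $\{j+1,\dots,n\}$ with $x_j\le(1+B)y$. So by (6),
$$\sum_{r:\,x_r\le y}w_rM_r\le1+4a_j\le4(1+B)y.\tag{9}$$
For $y<x$ the sum is empty.

Suppose that $e_r\ge0$ and $\sum_{x_r\le y}e_r\le\varepsilon y$ for all $y>0$. Writing $x_r^{-\alpha}=\alpha\int_{x_r}^\infty y^{-\alpha-1}dy$ gives
$$\sum_re_rx_r^{-\alpha}\le\frac{\alpha\varepsilon}{\alpha-1}x^{1-\alpha}\quad(\alpha>1),\qquad \sum_{r>j}\frac{e_r}{x_r}\le\varepsilon\Big(1+\log\frac{x_j}x\Big).\tag{10}$$

For a single law $Y$ and $|z|\le1$, put
$$H(z)=E\sum_{0\le l<Y}z^l,\qquad G(z)=E\sum_{0\le l<Y}(Y-1-l)z^l .$$
Then $1-f=(1-z)H$, $m-H=(1-z)G$ and $|G|\le G(1)=\gamma/2$. Thus $m/(1-f)=1/(1-z)+G/H$. Iterating,
$$\frac{M_j}{1-F_j(s)}=\frac1{1-s}+\sum_{r>j}M_r\frac{G_r}{H_r}(F_r(s)).\tag{11}$$
This holds for $|s|\le1$, $s\ne1$, provided that no $H_r(F_r(s))$ vanishes. In particular it holds on $[0,1)$.

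Define also
$$\omega(u)=\frac1mE[Y(Y-1)\min(1,Yu)],\qquad \psi(u)=\frac1mE[Y\min(1,Yu)^2;Y\ge3],$$
so that $\Delta(x)=\sum_r\psi_r(u_r)$. Both functions are nondecreasing. For $\lambda\ge1$ we have $\omega(\lambda u)\le\lambda\omega(u)$ and $\psi(\lambda u)\le\lambda^2\psi(u)$. Moreover $\omega\le\beta$, and $\omega(u)\ge\beta u$ for $u\le1$.

**Lemma 5.**

*(i) If $|z|\le1$ and $u=|1-z|\le1/B$, then $|H(z)|\ge m/2$ and $|G(z)/H(z)-\beta/2|\le C\omega(u)$.*

*(ii) For $0<u\le1$,*
$$\frac GH(1-u)\ge\frac1{2m}E\frac{Y(Y-1)}{1+Yu}.$$

*(iii) For $0<u\le1/(2B)$, let $\chi(u)=\log\big(mf'(1-u)/H(1-u)^2\big)$. Then $|\chi'(u)|\le C\omega(u)$, $|\chi(u)|\le Cu\,\omega(u)$, and*
$$\tfrac1{70}\psi(u)-C\beta^2u^2\le\chi(u)\le\psi(u)+C\beta^2u^2 .$$

*Proof.* (i) We have $|H-m|\le m\beta u/2\le m/2$. From $|z^l-1|\le\min(2,lu)$ we get $|G-m\beta/2|\le m\omega(u)$. Hence
$$|G/H-\beta/2|\le2\omega(u)+\beta^2u/2\le(2+B)\omega(u).$$

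(ii) Let $s=1-u$ and $y\ge2$. Chebyshev's sum inequality and $s^{y-1}\le1/(1+(y-1)u)$ give
$$\sum_{l=0}^{y-2}(y-1-l)s^l\ge\frac y2\cdot\frac{1-s^{y-1}}u\ge\frac{y(y-1)}{2(1+yu)} .$$
Now use $0<H(s)\le m$.

(iii) Let $s=1-u$, $g=1-f'(s)/m$ and $h=1-H(s)/m$. As functions of $u$, both vanish at $0$, and $0\le g',h'\le\beta$. Since $\chi=\log(1-g)-2\log(1-h)$, the function $\tau=2h-g$ satisfies
$$|\chi-\tau|\le C\beta^2u^2,\qquad |\chi'-\tau'|\le C\beta^2u\le CB\,\omega(u).$$
Expanding the product below shows that
$$\tau(u)=\frac1mE\sum_{0\le l<Y}(1-s^l)(1-s^{Y-1-l}).$$
Therefore $\tau\le\psi$, and
$$0\le\tau'(u)=\frac2mE\sum_{0\le l<Y}ls^{l-1}(1-s^{Y-1-l})\le\omega(u).$$
This proves the bound on $\chi'$, and integration gives the bound on $|\chi|$. Finally, for $0\le l<y$ and $y\ge3$,
$$1-s^l\ge(1-e^{-1})\frac ly\min(1,yu),\qquad \sum_{0\le l<y}l(y-1-l)=\binom y3\ge\frac{y^3}{27}.\tag{12}$$
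Hence $\tau\ge(1-e^{-1})^2\psi/27\ge\psi/70$. ∎

## 4. Estimates on the real axis

In this section we assume (S) and (L). Put
$$\ell(x)=\sum_rM_r\omega_r(M_r/x),\qquad e_r=M_r\omega_r(u_r(x)),\qquad \varepsilon_*(x)=\sup_{y\ge x}\frac1y\sum_{r:\,x_r\le y}e_r .$$

**Lemma 6.**

*(i) For each $\varepsilon>0$ there is $N\ge1$ such that $\ell(x)\le\varepsilon a$ whenever $a\ge N$ and $x\ge\max(a,NM^*)$.*

*(ii) $\varepsilon_*(x)\to0$ as $\delta(x)\to0$.*

*Proof.* (i) Let $N'$ correspond to $\varepsilon'=\varepsilon/4$ in (L), and let $N\ge N'$. Splitting at the threshold in (L) gives
$$\ell(x)\le\varepsilon'a+2a\,\frac{\varepsilon'a+N'M^*}x\le\Big(3\varepsilon'+\frac{2N'}N\Big)a.$$
Take $N$ large.

(ii) Fix $\lambda,\varepsilon\in(0,1)$, take $N$ from (i), and suppose that $\delta(x)\le1/N$. Let $y\ge x$ and $y'=(1+B)y$, and write $\{r\ge1:x_r\le y\}=\{j+1,\dots,n\}$.

We have $a_j\le y'$ and $M_j^*\le\delta(x)x_j\le y'/N$. So $\ell_j(y')\le\varepsilon y'+2N$: use (i) if $a_j\ge N$, and $\ell_j\le2a_j$ otherwise.

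By (9), the terms with $x_r\le\lambda y$ contribute at most $4\lambda y'$ to $\sum e_r$. For the other terms, $e_r\le\lambda^{-1}(1+B)M_r\omega_r(M_r/y')$. Hence
$$\varepsilon_*(x)\le C\big(\lambda+\lambda^{-1}(\varepsilon+N/x)\big).$$
Recall that $1/x\le\delta(x)$. Let $\delta(x)\to0$, then $\varepsilon\to0$, then $\lambda\to0$. ∎

Write $U_j=U_j(x)=1-F_j(1-1/x)$.

**Lemma 7.** *Theorem 1(b) holds. Moreover, as $\delta(x)\to0$, uniformly in $j$ and locally uniformly in $z\in(0,\infty)$,*
$$U_j\sim u_j,\qquad F_j'(1-1/x)\le CM_j(x/x_j)^{3/2},\tag{13}$$
$$F'(1-z/x)\sim M\Lambda(x)\,(1+za/x)^{-2}.\tag{14}$$

*Proof.* Let $\delta(x)$ be small. We have $U_n=u_n$. If $U_r\le2u_r$ for all $r>j$, then (11) and Lemma 5(i) give
$$|M_j/U_j-x_j|\le C\sum_{r>j}e_r\le C\varepsilon_*(x)x_j .$$
In particular $U_j\le2u_j$. By backward induction the estimate holds for all $j$, so $U_j\sim u_j$.

Since $H_r(1-U_r)=U_{r-1}/U_r$, the chain rule gives
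$$\Lambda_j(x):=\frac{M_jF_j'(1-1/x)}{x^2U_j^2}=\exp\sum_{r>j}\chi_r(U_r).$$
By Lemma 5(iii) and (10),
$$|\log\Lambda_j(x)|\le C\sum_{r>j}\frac{e_r}{x_r}\le C\varepsilon_*(x)\Big(1+\log\frac{x_j}x\Big).$$
This proves the first assertion of Theorem 1(b), and the inequality in (13).

The bounds on $\log\Lambda$ in (4) follow from Lemma 5(iii) and $U_r\sim u_r$. By (9) and (10),
$$\Gamma(x)\le BM^*\sum_rw_rM_rx_r^{-2}\le CM^*/x.$$

Finally, $dU_r/dx=-x^{-2}F_r'(1-1/x)$. So Lemma 5(iii), (13) and (10) give
$$|(\log\Lambda)'(x)|\le Cx^{-1/2}\sum_re_rx_r^{-3/2}\le C\varepsilon_*(x)/x .$$
For $x'$ between $x$ and $x/z$ we have $\delta(x')\le\max(1,z)\delta(x)$. Hence $\Lambda(x/z)\sim\Lambda(x)$. Now (14) follows from the definition of $\Lambda(x/z)$ and from $U_0(x/z)\sim M/(x/z+a)$. ∎

**Lemma 8.** *We have $M/(1+2a)\le Q\le CM/(1+a)$. For $0<u\le1$,*
$$F(1-u)-F(0)\le C\Big(u+\frac1{1+a}\Big)F'(1-u).\tag{15}$$

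*Proof.* The lower bound on $Q$ is the Cauchy–Schwarz inequality. For the upper bound put $b_j=M_j/Q_j$. By (11) at $s=0$ and Lemma 5(ii),
$$b_{r-1}-b_r\ge\frac{M_r}{2m_r}E\frac{Y_r(Y_r-1)}{1+Y_rM_r/b_r}\ge0 .$$
Since $b_r\ge M_r$, it follows that $b_j\ge M_j^*\ge1$.

Let $\varepsilon=1/100$, take $N$ from (L), and put $c=\min(\varepsilon/N,1/(2B))$. We prove $b_j\ge ca_j$ by backward induction.

We may assume that $M_j^*<ca_j$. Then $a_j\ge N$, $NM_j^*\le\varepsilon a_j$, and $a_{r-1}-a_r\le a_j/4$ for $r>j$. So there is $i>j$ with $a_j/2\le a_i\le3a_j/4$. For $j<r\le i$, the induction hypothesis gives $b_r\ge b_i\ge ca_j/2$. On the event $Y_rM_r\le2\varepsilon a_j$ we therefore have $1+Y_rM_r/b_r\le5\varepsilon/c$. Sum over these $r$ and apply (L) to the segment starting at $j$:
$$b_j\ge\frac c{10\varepsilon}\big(2(a_j-a_i)-\varepsilon a_j\big)\ge ca_j .$$
This proves the upper bound on $Q$.

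For (15), let $j$ be the smallest index with $a_ju\le1/4$. Write $F=\Phi\circ F_j$ with $\Phi=f_1\circ\dots\circ f_j$. By convexity of $\Phi$ and (8),
$$F(1-u)-F(0)\le\Phi'(F_j(1-u))\,Q_j\le\frac{2Q_j}{M_j}F'(1-u)\le\frac{C}{1+a_j}F'(1-u).$$
Either $j=0$, or (7) gives $1+a_j\ge1/(4(1+B)u)$. ∎

## 5. A majorization inequality

We now assume (S), (L) and (N). We shall use the following observation twice:
$$|s|\le1,\quad 0\le u\le1,\quad a_ju\le\tfrac14,\quad |F_j(s)|\le1-M_ju\quad\Longrightarrow\quad|F'(s)|\le2F'(1-u).\tag{16}$$
Indeed, (8) gives $|F_j(s)|\le F_j(1-u)$ and $|F_j'(s)|\le M_j\le2F_j'(1-u)$. Since $F=\Phi\circ F_j$ and $\Phi'$ has nonnegative coefficients, the chain rule gives (16).

**Lemma 9.** *There are an integer $D\ge1$ and $c_*\in(0,1/\pi)$ such that, with $\theta(t)=\operatorname{dist}(Dt,2\pi\mathbb Z)$,*
$$|F'(\varrho e^{\mathrm it})|\le2F'(1-c_*\theta(t))\qquad(0\le\varrho\le1,\ t\in\mathbb R).$$

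*Proof.* **Step 1.** We show that there are $t_0\in(0,1)$ and $c_1>0$ with the following property. If $0<t\le t_0$ and $at\ge1$, then some $j$ satisfies
$$a_jt\le1,\qquad 1-|F_j(e^{\mathrm it})|^2\ge c_1M_jt.\tag{17}$$

By (N) and (6), there is $c_0\in(0,1)$ such that $v_j\ge c_0a_j$ whenever $a_j\ge1/c_0$. Take $N$ from Lemma 6(i), for a small $\varepsilon$ specified below. Put $\lambda=1/(2\max(B,N))$, and let $j$ be an index of scale $\lambda/t$. Choose $t_0\le\lambda$ so small that $t\le t_0$ forces $a_j\ge\max(N,1/c_0)$.

We have $M_j^*t\le2\lambda$. Hence $|1-F_r(e^{\mathrm it})|\le M_rt\le1/B$ for $r\ge j$, and $1/t\ge\max(a_j,NM_j^*)$. Put $z=F_j(e^{\mathrm it})$. By (11), Lemma 5(i) and Lemma 6(i),
$$\frac{M_j}{1-z}=\frac1{1-e^{\mathrm it}}+a_j+\xi,\qquad |\xi|\le C\ell_j(1/t)\le C\varepsilon a_j .$$
Here $C$ depends only on $B$, and we choose $\varepsilon$ with $C\varepsilon\le c_0/4$. Since $\operatorname{Re}(1-e^{\mathrm it})^{-1}=1/2$,
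$$M_j\frac{1-|z|^2}{|1-z|^2}=2\operatorname{Re}\frac{M_j}{1-z}-M_j=v_j+2\operatorname{Re}\xi\ge\frac{c_0a_j}2 .$$
Also $M_j/|1-z|\le2/t+2a_j\le3/t$. Therefore $1-|z|^2\ge c_0a_jM_jt^2/18$. Since $a_jt\ge\lambda/(2+2B)$, this proves (17).

**Step 2.** Put $K=\lceil8/(c_1t_0)\rceil$ and $D=K!$. For real $t$, let $\theta=\theta(t)\in[0,\pi]$ and $t'=\min(\theta,t_0)\ge t_0\theta/\pi$.

Suppose that $at'\ge1$, and let $j$ be given by Step 1 for $t'$. Let $X$ be the difference of two independent copies of $Z_{j,n}$, so that
$$1-|F_j(e^{\mathrm it})|^2=E(1-\cos tX).$$
We use the inequality $1-\cos ly\le l^2(1-\cos y)$ for integers $l$.

If $\theta\le t_0$, then
$$E(1-\cos tX)\ge D^{-2}E(1-\cos\theta X)\ge D^{-2}c_1M_j\theta.$$

If $\theta>t_0$, then (17) gives $P(X\ne0)\ge c_1t_0M_j/2$. Markov's inequality gives $P(|X|>K)\le2M_j/K\le c_1t_0M_j/4$. So $P(1\le|X|\le K)\ge c_1t_0M_j/4$. On this event $X$ divides $D$, whence
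$$1-\cos tX\ge D^{-2}(1-\cos Dt)\ge D^{-2}(1-\cos t_0).$$

In both cases, $|F_j(e^{\mathrm it})|\le1-2c_2M_j\theta$ for a constant $c_2>0$.

**Step 3.** Put $c_*=\min(c_2,t_0/(4\pi))$ and $u=c_*\theta\le t'/4$. If $\varrho\le1-u$, the lemma is immediate. If $at'<1$, then $F'(1-u)\ge M/2$ by (8), and it is again immediate. Otherwise Step 2 gives $j$ with $a_ju\le1/4$ and
$$|F_j(\varrho e^{\mathrm it})|\le|F_j(e^{\mathrm it})|+M_ju\le1-M_ju.$$
Now apply (16). ∎

The map $\theta$ sends Lebesgue measure on $[-\pi,\pi]$ to twice Lebesgue measure on $[0,\pi]$. So Lemma 9 and (15) give, for $0<u\le1$ and $0\le\varrho\le1$,
$$\int_{-\pi}^{\pi}|F'(\varrho e^{\mathrm it})|\,\mathbf 1_{\{c_*\theta(t)\ge u\}}\,dt\le\frac4{c_*}\int_u^1F'(1-y)\,dy\le C\Big(u+\frac1{1+a}\Big)F'(1-u).\tag{18}$$

## 6. Proof of Theorem 1

Part (b) was proved in Lemma 7. For the other parts we use Cauchy's formula
$$kp(k)\varrho^{k-1}=\frac1{2\pi}\int_{-\pi}^{\pi}F'(\varrho e^{\mathrm it})e^{-\mathrm i(k-1)t}\,dt.\tag{19}$$

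**Part (c).** Let $x\ge k$ with $\delta(x)$ small, and put $\varrho=1-1/x$. Then $\varrho^{k-1}\ge1/e$. On the set $\{c_*\theta<1/x\}$, which has measure $O(1/x)$, bound the integrand by $F'(\varrho)$. Elsewhere use (18). Together with (14), this gives
$$kp(k)\le C\Big(\frac1x+\frac1{1+a}\Big)F'(1-1/x)\le C\,\frac{Mx\Lambda(x)}{(1+a)(x+a)}.\tag{20}$$
Take $x=k+NM^*$ with $N$ a large constant. Then (4) and the monotonicity of $\Delta$ give (c).

**Condition (P) implies (3).** Consider any sequence of environments and integers $k$ with $\delta(k)\to0$ and $a/M^*\to\infty$. Then $k\to\infty$. Passing to a subsequence, we may assume that $k/a\to\kappa\in[0,\infty]$.

If $\kappa=\infty$, then (20) with $x=k$ gives $p(k)=o(M\Lambda(k)/a^2)$, as required.

Let $\kappa<\infty$ and put $\varrho=1-1/k$. By (14), locally uniformly in $z>0$,
$$\frac{F'(1-z/k)}{F'(\varrho)}\to\Big(\frac{1+\kappa}{z+\kappa}\Big)^2.\tag{21}$$
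Let $W$ have generating function $F'(\varrho s)/F'(\varrho)$, and let $\phi$ be its characteristic function. By (21), $Ee^{-\lambda W/k}\to(1+\lambda/(1+\kappa))^{-2}$ for $\lambda\ge0$. So $W/k$ converges in law to the density $(1+\kappa)^2ye^{-(1+\kappa)y}$, $y>0$. Consequently,
$$\phi(\xi/k)\to\Big(1-\frac{\mathrm i\xi}{1+\kappa}\Big)^{-2}\quad\text{locally uniformly in }\xi\in\mathbb R.\tag{22}$$

Fix $A>0$. We split the integral
$$kP(W=k-1)=\frac k{2\pi}\int_{\mathbb R/2\pi\mathbb Z}\phi(t)e^{-\mathrm i(k-1)t}\,dt$$
into the arcs $I_l=\{|t-2\pi l/D|\le A/k\}$, $0\le l<D$, and their complement.

*The complement.* Here $c_*\theta(t)\ge z/k$ with $z=c_*DA$. By (18) and (21), the upper limit of the absolute value of this contribution is at most $C(1+\kappa)^2/(z+\kappa)$. This tends to $0$ as $A\to\infty$.

*The arcs $I_l$ with $l\ne0$.* Let $\zeta=e^{2\pi\mathrm il/D}$, a root of unity of order $d\ge2$. Let $j$ be an index of scale $k\sqrt{\delta(k)}$. It exists eventually, because this number is at least $\delta(k)^{-1/2}$ and is $o(a)$. Then
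$$a_j=o(k),\qquad M_j^*\le\delta(k)(k+a_j)=o(a_j).$$
By Lemma 8, $Q_j\asymp M_j/a_j\to0$. By (P), $P(d\nmid Z_{j,n})\ge cM_j/a_j$. Let $X$ again be the difference of two independent copies of $Z_{j,n}$. Then
$$1-|F_j(\zeta)|^2\ge\Big(1-\cos\frac{2\pi}d\Big)P(d\nmid X)\ge c\,(1-Q_j)\,P(d\nmid Z_{j,n})\ge\frac{c'M_j}{a_j}.$$
For $t\in I_l$ we have $|\varrho e^{\mathrm it}-\zeta|\le(A+1)/k$. So for every fixed $z>0$, eventually
$$|F_j(\varrho e^{\mathrm it})|\le1-\frac{c'M_j}{2a_j}+\frac{(A+1)M_j}k\le1-\frac{zM_j}k .$$
By (16) with $u=z/k$ and by (21),
$$\limsup\ \sup_{I_l}|\phi|\le2\Big(\frac{1+\kappa}{z+\kappa}\Big)^2.$$
Since $z$ is arbitrary, $\sup_{I_l}|\phi|\to0$. Each arc has length $2A/k$, so these arcs contribute $o(1)$.

*The arc $I_0$.* Apply (22), and then let $A\to\infty$. The limit in (22) is integrable, so Fourier inversion gives
$$kP(W=k-1)\to(1+\kappa)^2e^{-1-\kappa}.$$

Finally, $P(W=k-1)=kp(k)\varrho^{k-1}/F'(\varrho)$. Here $\varrho^{k-1}\to e^{-1}$, and $F'(\varrho)\sim M\Lambda(k)k^2/(k+a)^2$ by (14). Therefore $p(k)\sim Ma^{-2}\Lambda(k)e^{-\kappa}$. This proves (3).

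**The rest of (a).** Assume (3) and let $a/M^*\to\infty$. Put $x=\sqrt{aM^*}$, so that $\delta(x)\to0$ and $x=o(a)$. By (13) and (15),
$$U_0(x)\sim\frac Ma,\qquad 0\le Q-U_0(x)\le\frac{CM}x\Big(\frac xa\Big)^{3/2}=o\Big(\frac Ma\Big).$$
Thus $Q\sim M/a$. By (3) and (b), $P(Z=k\mid Z>0)\sim a^{-1}e^{-k/a}$ uniformly for $k/a$ in compact subsets of $(0,\infty)$. Such ranges carry mass arbitrarily close to 1, so the asserted $\ell^1$ convergence follows. It implies $P(d\nmid Z\mid Z>0)\to1-1/d$, and hence (P). ∎

## 7. Proof of Theorem 2

**Conditions (S) and (L).** Choose $K$ with $\eta(K)\le1/4$. Since $\sigma_r^2\le\gamma_r+m_r$, we have $\gamma_r\le Km_r+(2\gamma_r+m_r)/4$. So $\beta_r\le2K+1=:B$.

By (6), the sum in (L) is at most $\eta(N)\sum_rw_rM_r\le\eta(N)(1+4a)$. This proves (L).

**Two consequences of (G).** We claim that there is $r_0$ such that
$$\min_{|z|\le1}|H_r(z)|\ge cm_r,\qquad \gamma_r\le C\sigma_r^2\qquad(r>r_0).\tag{23}$$

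Let $\tilde Y_r$ have the law of $Y_r$ given $Y_r>0$. Since $P(Y_r>0)\ge m_r^2/EY_r^2$, we have $E\tilde Y_r^2\le(1+B)^2$. So it suffices to prove the two bounds eventually along each subsequence on which $\tilde Y_r$ converges in law to some $\tilde Y\ge1$. By (G), $P(d\nmid\tilde Y)>0$ for every $d\ge2$.

The function $H_r/m_r$ is unchanged by conditioning on $Y_r>0$. By the second-moment bound, it converges uniformly on the closed disc to the corresponding function of $\tilde Y$. This limit equals 1 at $z=1$. A zero $z\ne1$ would give $Ez^{\tilde Y}=1$. Then $z$ would be a root of unity whose order divides $\tilde Y$ almost surely, which is impossible. This proves the first bound.

For the second bound, note that
$$\sigma_r^2\ge P(Y_r>0)\operatorname{Var}\tilde Y_r,\qquad \gamma_r=P(Y_r>0)\,E\tilde Y_r(\tilde Y_r-1).$$
If $\tilde Y$ is not constant, then $\liminf\operatorname{Var}\tilde Y_r>0$, which suffices. Otherwise $\tilde Y=1$, and eventually
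$$\operatorname{Var}\tilde Y_r\ge P(\tilde Y_r=1)\,E(\tilde Y_r-1)^2\ge\tfrac14E\tilde Y_r(\tilde Y_r-1).$$
This proves (23).

**Conditions (N) and (P).** In any environment of the interval class, (23) holds for all laws except possibly the first $r_0$. With $j=\min(r_0,n)$, (6) and (7) give
$$M\le1+2a\le C(1+a_j)\le C'(1+v_j)\le C'(1+v_0).$$
This is (N).

Let $\zeta=e^{2\pi\mathrm i/d}$ and $a/M^*\to\infty$. For $r\le r_0$, Lemma 8 and (7) give
$$|1-F_r(\zeta)|\le2Q_r\le CM^*/(1+a)\to0.$$
By Lemma 5(i) and (23), eventually $|H_r(F_r(\zeta))|\ge cm_r$ for all $r$. Then (11) yields $M/|1-F(\zeta)|\le C_d(1+a)$. Using Lemma 8 again,
$$2P(d\nmid Z)\ge|1-F(\zeta)|\ge c_dQ .$$
This is (P).

**Criticality.** Put $\rho_n=\sum_{r\le n}\beta_r/\mu_r$. For $(Y_1,\dots,Y_n)$ we have $2a/M^*=\min_{0\le r\le n}\mu_r\rho_n$. For a critical process, $\mu_r\rho_n\to\infty$ for each fixed $r$. Also $\mu_r\rho_n\ge2a_{0,r}$, which is large for large $r$. So the minimum tends to infinity. This completes (i).

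**Part (ii).** Condition (E1) implies $\eta(y)\to0$ by monotonicity. So does (E2): for integers $K\ge3$,
$$\eta(K-1)\le K^2T(K)+2\sum_{y>K}yT(y),$$
and the right side tends to $0$ because $T$ is nonincreasing.

By (i) and Theorem 1, it remains to show that $\Delta(x)$ is bounded for $x\ge M^*$ and tends to $0$ as $x/M^*\to\infty$.

*Under (E1).* Put $\bar\omega(u)=u\int_0^{1/u}\eta(y)\,dy$. This function is nondecreasing and at most 1, and
$$\int_0^1\bar\omega(u)\frac{du}u=\int_0^\infty\eta(y)\min(1,1/y)\,dy<\infty .$$
We have $\psi_r(u)\le\frac32u\,\omega_r(u)\le\frac32u\,w_r\bar\omega(u)$. Group the indices according to $x_r\in[2^lx,2^{l+1}x)$ and use (9):
$$\Delta(x)\le\frac32\sum_r\frac{w_rM_r}{x_r}\,\bar\omega\Big(\frac{M^*}{x_r}\Big)\le C\sum_{l\ge0}\bar\omega\Big(\frac{M^*}{2^lx}\Big)\le C'\int_0^{2M^*/x}\bar\omega(u)\frac{du}u .$$
This has the required properties.

*Under (E2).* The increment of $y\min(1,yu)^2\mathbf 1_{\{y\ge3\}}$ from $y-1$ to $y$ is at most $3\min(1,yu)^2$. Summation by parts therefore gives
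$$\Delta(x)\le3\sum_{y\ge3}yT(y)\sum_r\frac{w_rM_r}{x_r}\min\Big(yu_r,\frac1{yu_r}\Big).$$
Let $\bar\mu=\sup_{i\le n}\mu_n/\mu_i$, so that $M_r\le\bar\mu M_{r'}$ for $r\le r'$. If $r\le r'$ and $u_r,u_{r'}$ lie in the same interval $(2^{-l-1},2^{-l}]$, then $x_{r'}\le x_r\le2\bar\mu x_{r'}$. By (9), the sum of $w_rM_r/x_r$ over each such group of indices is at most a constant.

Also $u_r\le\bar\mu/x$ for all $r$. Summing the geometric series over the groups gives
$$\Delta(x)\le C\sum_{y\ge3}yT(y)\min(1,y/x).$$
This is bounded, and it tends to $0$ as $x\to\infty$. ∎

## 8. Proof of Theorem 3

Work in the interval class. Conditions (S) and (N) hold, and $M_r\asymp1$. By (6), $1+a_r\asymp1+n-r$. Hence (L′) implies (L), and (P′) is the same as (P).

Also $u_r(k)\asymp1/(k+n-r)$, and the values $Y_r\le2$ contribute at most $16/k$ to $R(k)$. Therefore, with suprema taken over the class,
$$c\,\sup\Delta(k)\le R(k)\le C\sup\Delta(k)+16/k.\tag{24}$$

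**Sufficiency.** Under (L′) and (P′), Theorem 1(a),(b) gives (2) for $k\asymp a$. If (R) also holds, then (4) and (24) give $\Lambda(k)\to1$ as $k\to\infty$. So (2) holds in full.

**Necessity of (L′).** Assume (2) for $k\asymp a\to\infty$. Then the probability law $(kp(k)/M)_{k\ge1}$, rescaled by $a$, converges weakly to the density $ye^{-y}$. So $F'(1-z/a)/M\to(1+z)^{-2}$. Integrating over $z\in[0,1]$ gives $U_0(a)\sim M/(2a)$.

Write $U_r=U_r(a)$. By (11),
$$\sum_rM_r\frac{G_r}{H_r}(1-U_r)\sim a .$$
The terms are nonnegative, so eventually $M_r/U_r\le M/U_0\le3a$. Together with (8), this gives $U_r\asymp1/a$. In particular $H_r(1-U_r)\sim m_r$ uniformly in $r$. Since $a=\sum_rM_rG_r(1)/m_r$, we obtain
$$\sum_r\frac{M_r}{m_r}\big(G_r(1)-G_r(1-U_r)\big)=o(a).$$
By (12), $G_r(1)-G_r(1-u)\ge cE[Y_r^2\min(1,Y_ru);Y_r\ge3]$. Hence
$$\sum_rE[Y_r^2\min(1,Y_r/a);Y_r\ge3]=o(a),$$
which implies (L′).

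**Necessity of (P′).** Lemma 8 now applies, so $Q\le CM/a$. Summing (2) over the $k\in[a,2a]$ not divisible by $d$ gives $P(d\nmid Z)\ge cM/a$. This proves (P′).

**Necessity of (R).** Assume (2) in full. We have shown that Theorem 1 applies. As $k\to\infty$, comparing (2) with (3) gives $\Lambda(k)\to1$ for $k\le a$. Theorem 1(b) gives the same for $k>a$. By (4), $\sup\Delta(k)\to0$, and (24) gives (R).

**The bound (1).** Assume (L′). If $R(1)<\infty$, then Theorem 1(c) and (24) give (1).

Conversely, assume (1) and fix a large $x$. By (14),
$$\frac{M\Lambda(x)x^2}{2(x+a)^2}\le F'(1-1/x)\le x^2\sup_{k\ge1}p(k)\le\frac{Cx^2}{(1+a)^2}.$$
So $\Lambda(x)$ is bounded over the class. By (4), so is $\Delta(x)$. Since $\Delta(1)\le x^2\Delta(x)$, (24) gives $R(1)<\infty$. ∎

## 9. Proof of Theorem 4

First, $\sum_LL\min(T_0(L),L^{-2})=\infty$. This is clear if $T_0(L)<L^{-2}$ for all large $L$. Otherwise, by monotonicity, infinitely many blocks $[L/2,L]$ each contribute at least a fixed positive amount.

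Multiplying by a sequence that tends to zero slowly enough, we obtain numbers $\pi_L$, $L\ge3$, with
$$0\le\pi_L\le\min(T_0(L),L^{-2}),\qquad L^2\pi_L\to0,\qquad \sum_LL\pi_L=\infty .$$
Let $Y^{[L]}$ take the values $0,1,2,L$ with probabilities
$$\tfrac14+(L-1)\pi_L,\qquad \tfrac12-L\pi_L,\qquad \tfrac14,\qquad \pi_L .$$
This law has mean 1, gives mass at least $1/6$ to the value 1, and satisfies the required tail bound. Its second factorial moment is $\frac12+L(L-1)\pi_L\le\frac32$.

Put $n_j=2^j$. Choose integers $k_j\ge3$ tending to infinity so slowly that $k_j=o(n_j)$ and
$$S_j:=\sum_{k_j\le L<n_j/2}L\pi_L\to\infty .$$
For $j\ge0$ and $n_j/2<r\le n_j$, let $Y_r$ have the law of $Y^{[L]}$ with $L=\max(k_j,n_j-r)$.

The first two properties in the theorem are then clear. Also (G) holds, and $\eta(y)\le\sup_{L>y}L^2\pi_L\to0$ for $y\ge2$. By Theorem 2(i), Theorem 1 applies, with $M=M^*=1$.

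Consider the environment $(Y_1,\dots,Y_{n_j})$, for which $a\sim n_j/4$. If $r=n_j-L$ with $k_j\le L<n_j/2$, then $k_j+a_r\le2L$. So the $r$-th term of $\Delta(k_j)$ is at least $L\pi_L/4$. Hence $\Delta(k_j)\ge S_j/4\to\infty$, while $\Gamma(k_j)\to0$. By (4), $\Lambda(k_j)\to\infty$. By (3),
$$n_j^2\,P(Z_{0,n_j}=k_j)\sim16\,\Lambda(k_j)\to\infty .\qquad∎$$
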